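\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\kk}{\mathbf{k}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title{Gap probability at a Fisher-Hartwig singularity and the coupled Painlev\'e V system: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrule\vskip .3cm
\noindent{\bf Abstract }
For the circular unitary ensemble with a Fisher-Hartwig singularity, Xu and Zhao expressed the probability of a gap centered at the singularity through the Hamiltonian of a coupled Painlev\'e V system. They also found the asymptotics of the relevant solution and the total integral of its Hamiltonian. We prove these results, in the same range of parameters, without any Riemann-Hilbert problem. The resolvent kernel of the gap is nonnegative. This confines the solution to a region in which scalar differential inequalities determine its behavior at infinity. The constant in the large gap asymptotics, and in particular Dyson's constant, then comes from one integration by parts and a rank-one bound on a variance.

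\vskip .2cm
\noindent{\it Keywords: Random matrices; confluent hypergeometric kernel; Painlev\'e equations; connection problem; loop equation; constant problem.}
\vskip .3cm\hrule

\tableofcontents

\section{Introduction and statement of results}

At a regular point of the bulk, the eigenvalues of a large unitary ensemble are governed by the sine kernel, whose gap probability is a Painlev\'e V tau-function \cite{JMMS}. A Fisher-Hartwig singularity in the weight changes the local statistics. The basic model has a joint density proportional to
\begin{equation}\label{ensemble}
\prod_{j=1}^n w(e^{i\theta_j})\prod_{j<l}|e^{i\theta_j}-e^{i\theta_l}|^2,\qquad
w(e^{i\theta})=|e^{i\theta}-1|^{2\alpha}e^{i\beta(\theta-\pi)},\quad 0<\theta<2\pi .
\end{equation}
Throughout the paper $\alpha>-1/2$ and $\beta=ib$ with $b\in\mathbb R$, and we write $a=\alpha+\beta$. The probability that every $\theta_j$ lies in $(t,2\pi-t)$ is $D_n(t)/D_n(0)$, where
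\begin{equation}\label{Dn}
D_n(t)=\frac1{(2\pi)^nn!}\int_{(t,2\pi-t)^n}\prod_{j=1}^n w(e^{i\theta_j})\prod_{j<l}|e^{i\theta_j}-e^{i\theta_l}|^2\,d\theta_1\cdots d\theta_n
\end{equation}
is the Toeplitz determinant of the restriction of $w$ to the arc. On the scale $1/n$ around the singularity one finds the confluent hypergeometric kernel
\begin{equation}\label{kernel}
K^{(\alpha,\beta)}(\xi,\eta)=\sqrt{\mu(\xi)}\,k(\xi,\eta)\sqrt{\mu(\eta)},\qquad
k(\xi,\eta)=\frac{2\Im\big(E(\xi)\bar E(\eta)\big)}{\xi-\eta},
\end{equation}
where $E(\xi)=e^{-i\xi}\,{}_1F_1(1+a;1+2\alpha;2i\xi)$ and
\begin{equation}\label{mu}
\mu(\xi)=\gamma\, e^{-\pi i\beta\operatorname{sgn}\xi}\,|2\xi|^{2\alpha},\qquad
\gamma=\frac{\Gamma(1+\alpha+\beta)\Gamma(1+\alpha-\beta)}{2\pi\,\Gamma(1+2\alpha)^2}.
\end{equation}
We denote by $K_s=K_s^{(\alpha,\beta)}$ the operator on $L^2(-s,s)$ with the kernel $K^{(\alpha,\beta)}$.

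This kernel was obtained from explicit orthogonal polynomials by Borodin and Olshanski \cite{BO}. Its determinant was related to Painlev\'e V by Witte and Forrester \cite{WF} for $\beta=0$, and by Borodin and Deift \cite{BD} for the interval $(0,s)$. Deift, Krasovsky and Vasilevska \cite{DKV} found the large-$s$ asymptotics of $\det(I-K_s)$, for complex parameters as well. Xu and Zhao \cite{XZ} then represented $\det(I-K_s)$ by a coupled Painlev\'e V system and solved the connection problem for the solution involved. Their proof uses a Lax pair, a vanishing lemma and three Deift-Zhou steepest descent analyses. The later papers \cite{DZ,XZZ} treat the thinned process, whose behavior at infinity is different, again by Riemann-Hilbert methods.

The purpose of the present paper is to give an elementary proof of the theorems of \cite{XZ}. The statements below are theirs, apart from the two points noted in Remark \ref{rem:compare}.

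\subsection{The coupled Painlev\'e V system}

The system is
\begin{equation}\label{cpv}
\frac{dv_j}{d\tau}=\frac{\partial H}{\partial u_j},\qquad \frac{du_j}{d\tau}=-\frac{\partial H}{\partial v_j},\qquad j=1,2,
\end{equation}
with the Hamiltonian given by
\begin{align}\label{H}
\tau H={}&\sum_{j=1}^2\Big(u_j^2v_j(v_j-1)^2-\alpha u_j(v_j^2-1)-\beta u_j(v_j-1)^2\Big)\nonumber\\
&-\frac\tau2(u_1v_1-u_2v_2)+u_1u_2(v_1+v_2)(v_1-1)(v_2-1).
\end{align}

\begin{thm}\label{thm:asy}
The system \eqref{cpv} has a solution for which $u_j$, $v_j$ and the Hamiltonian $H(\tau)=H(\tau;\alpha,\beta)$ have no poles on $-i(0,+\infty)$ and behave as follows. As $i\tau\to0^+$, with $\Delta=|\tau|+|\tau|^{2\alpha+1}$,
\begin{gather}
u_1=i\gamma e^{-\pi i\beta}\Big|\frac\tau2\Big|^{2\alpha}\big(1+O(\Delta)\big),\qquad
u_2=-i\gamma e^{\pi i\beta}\Big|\frac\tau2\Big|^{2\alpha}\big(1+O(\Delta)\big),\label{small-u}\\
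v_1,v_2=1+O(\Delta),\qquad
H=\frac{\gamma\cos(\pi\beta)}{i(2\alpha+1)}\Big|\frac\tau2\Big|^{2\alpha}\big(1+O(\Delta)\big).\label{small-H}
\end{gather}
As $i\tau\to+\infty$,
\begin{gather}
u_1,u_2=\frac{i\tau}8\big(1+O(1/\tau)\big),\qquad v_1=i+O(1/\tau),\qquad v_2=-i+O(1/\tau),\label{large-u}\\
H=\frac\tau{16}+\frac{i\alpha}2-\Big(\alpha^2-\beta^2+\frac14\Big)\frac1\tau+O\Big(\frac1{\tau^2}\Big).\label{large-H}
\end{gather}
\end{thm}

\begin{rem}\label{rem:compare}
In \cite{XZ} the absence of poles is asserted for $H$ only. Also, the remainder for $H$ in \eqref{small-H} is written there as $O(|\tau|^{2\alpha+1})$. For $\alpha\ge0$ this is the same as ours. For $\alpha<0$ it needs the correction made here, because the function $H$ determined by \eqref{fredholm} below contains a nonzero term of order $|\tau|^{4\alpha+1}$; see Section \ref{sec:small}.
\end{rem}

\subsection{Painlev\'e-type formulas for the gap probability}

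\begin{thm}\label{thm:gap}
Let $H$ be the Hamiltonian of Theorem \ref{thm:asy}. As $n\to\infty$, uniformly for bounded $nt>0$,
\begin{equation}\label{toeplitz}
\frac{D_n(t)}{D_n(0)}=\exp\left(\int_0^{-2int}H(\tau)\,d\tau+O\Big(\frac1n\Big)\right).
\end{equation}
Moreover, for every $s>0$,
\begin{equation}\label{fredholm}
\det(I-K_s)=\exp\left(\int_0^{-4is}H(\tau)\,d\tau\right).
\end{equation}
\end{thm}

\subsection{Large gap asymptotics and the total integral}

With $G$ denoting the Barnes $G$-function, put
\[
C_{\alpha,\beta}=\ln\frac{\sqrt\pi\,G(1/2)^2\,G(1+2\alpha)}{2^{2\alpha^2}G(1+\alpha+\beta)\,G(1+\alpha-\beta)} .
\]

\begin{thm}\label{thm:total}
As $s\to+\infty$,
\begin{equation}\label{largegap}
\ln\det(I-K_s)=-\frac{s^2}2+2\alpha s-\Big(\alpha^2-\beta^2+\frac14\Big)\ln s+C_{\alpha,\beta}+O\Big(\frac1s\Big).
\end{equation}
For every $c$ with $ic>0$,
\begin{align}\label{total}
\int_0^cH(\tau)\,d\tau&+\int_c^{-i\infty}\Big(H(\tau)-\frac\tau{16}-\frac{i\alpha}2+\frac{\alpha^2-\beta^2+\frac14}\tau\Big)d\tau\nonumber\\
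&=\frac{c^2}{32}+\frac{i\alpha c}2-\Big(\alpha^2-\beta^2+\frac14\Big)\ln\frac{|c|}4+C_{\alpha,\beta}.
\end{align}
\end{thm}

Formula \eqref{largegap} was first proved in \cite{DKV}. The number $C_{0,0}=\frac1{12}\ln2+3\zeta'(-1)$ is Dyson's constant, established in \cite{K,E06,DIKZ}. Ehrhardt's proof \cite{E06} and its extension \cite{E10} to Bessel kernels of order in $(-1,1)$ are operator-theoretic and also avoid Riemann-Hilbert problems.

Several of our tools are well known. The differential equations are derived by the method of Tracy and Widom \cite{TW}, which rests on the form of the resolvent found in \cite{IIKS}. They are essentially a Krein system \cite{Den} evaluated at the ends of the gap. Widom \cite{W} used such continuous analogues of orthogonal polynomials to obtain the leading term for the sine kernel. The positivity of the resolvent adapts the classical argument on zeros of orthogonal polynomials in a gap of the support \cite[\S3.41]{Sz}, and real-variable treatments of Painlev\'e connection problems go back at least to \cite{HM}. Combining a loop equation with a variance bound is a method of \cite{PS,J}, and loop equations were applied to Toeplitz determinants on fixed arcs in \cite{Mar}. From \cite{XZ} we take the idea of integrating in the parameters, starting from the solvable case $(\alpha,\beta)=(1/2,0)$.

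To our knowledge two steps are new. One is the deduction of \eqref{large-u} and \eqref{large-H} from positivity. The other is the loop equation estimate of Lemma \ref{lem:W}, which is uniform as the gap shrinks. Apart from textbook facts on special functions, orthogonal polynomial ensembles and Fredholm determinants, the paper is self-contained.

In Section \ref{sec:finite} we compare the finite ensemble with its limit and prove the positivity. Section \ref{sec:system} derives the coupled Painlev\'e V system in real coordinates, and proves Theorem \ref{thm:gap} and the first half of Theorem \ref{thm:asy}. Section \ref{sec:large} completes Theorem \ref{thm:asy}. Theorem \ref{thm:total} is proved in Section \ref{sec:constant}.

\section{Orthogonal polynomials and positivity of the resolvent}\label{sec:finite}

\subsection{The finite ensemble}

On the unit circle $w(z)=(1-z)^a(1-\bar z)^{\bar a}$. We use Cauchy's beta integral \cite[\S5.12]{NIST},
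\[
\frac1{2\pi}\int_0^{2\pi}(1-e^{i\theta})^{A}(1-e^{-i\theta})^{B}d\theta=\frac{\Gamma(1+A+B)}{\Gamma(1+A)\Gamma(1+B)},\qquad \Re(A+B)>-1,
\]
and Askey's polynomials \cite{As},
\[
P_n(z)=\sum_{j=0}^n\binom nj\frac{(1+a)_j}{(1+2\alpha)_j}(z-1)^j .
\]
In $L^2(w\,d\theta/2\pi)$ the beta integral gives
\[
\langle P_n,(1-z)^m\rangle=\frac{\Gamma(1+2\alpha)}{\Gamma(1+a)\Gamma(1+\bar a+m)}\sum_{j=0}^n(-1)^j\binom nj(1+2\alpha+j)_m .
\]
The sum is an $n$-th difference of a monic polynomial of degree $m$. It is $0$ for $m<n$ and $(-1)^nn!$ for $m=n$. Hence the $P_n$ are orthogonal, and $\|P_n\|^{-2}=2\pi\gamma\,\Gamma(n+1+2\alpha)/n!$. Multiplying the squared norms of the monic polynomials, we get
\begin{equation}\label{Dn0}
D_n(0)=\prod_{j=0}^{n-1}\frac{j!\,\Gamma(j+1+2\alpha)}{|\Gamma(j+1+a)|^2}\sim\frac{|G(1+a)|^2}{G(1+2\alpha)}\,n^{\alpha^2+b^2},\qquad n\to\infty,
\end{equation}
by $G(x+1)=\Gamma(x)G(x)$ and $G(n+1+x)\sim G(n+1)(n!)^xn^{x(x-1)/2}$.

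For $|\xi|,|\eta|<\pi n/2$ define $E_n(\xi)=e^{-i\xi}P_n(e^{2i\xi/n})$ and
\[
k_n(\xi,\eta)=\frac{2\Im\big(E_n(\xi)\bar E_n(\eta)\big)}{n\sin((\xi-\eta)/n)},\qquad
\mu_n(\xi)=\gamma\,\frac{\Gamma(n+1+2\alpha)}{n!}\,w(e^{2i\xi/n}).
\]
The Christoffel-Darboux formula \cite[Theorem 11.4.2]{Sz} reads
\[
\sum_{j<n}\frac{P_j(e^{2i\xi/n})\overline{P_j(e^{2i\eta/n})}}{\|P_j\|^2}=\frac{n\,e^{i(1-1/n)(\xi-\eta)}}{2\|P_n\|^2}\,k_n(\xi,\eta).
\]
Thus $k_n$ is the reproducing kernel of the space
\[
\mathcal T_n=\big\{e^{-i(1-1/n)\xi}P(e^{2i\xi/n}):\ \deg P<n\big\}\subset L^2\big((-\pi n/2,\pi n/2),\mu_n\big).
\]
As for any orthogonal polynomial ensemble \cite[Chapters 5 and 9]{F}, the gap probability $D_n(2s/n)/D_n(0)$ equals the Fredholm determinant $\det(I-k_n)$ on $L^2((-s,s),\mu_n)$.

\begin{lem}\label{lem:rate}
Uniformly on bounded sets, $k_n=k+O(1/n)$ and $\mu_n/\mu=1+O(1/n)$. Consequently, uniformly for bounded $s$,
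\begin{equation}\label{rate}
\frac{D_n(2s/n)}{D_n(0)}=\det(I-K_s)+O\Big(\frac1n\Big).
\end{equation}
\end{lem}

\begin{proof}
We have $n(e^{2i\xi/n}-1)=2i\xi+O(1/n)$ and $0\le1-j!\,n^{-j}\binom nj\le j^2/n$ for all $j\ge0$. Comparing the series term by term gives $E_n=E+O(1/n)$ on compact subsets of $\mathbb C$. By Cauchy's estimates the same holds for the derivatives, and so $k_n=k+O(1/n)$. The claim on $\mu_n$ follows from $\Gamma(n+1+2\alpha)/n!=n^{2\alpha}(1+O(1/n))$. Since $\mu$ is locally integrable, Hadamard's inequality bounds the difference of the $m$-th terms of the two Fredholm series by $C^mm^{m/2}/(m!\,n)$. Summing over $m$ gives \eqref{rate}.
\end{proof}

\subsection{Positivity}

Let $\kk f(\xi)=\int_{-s}^sk(\xi,\eta)f(\eta)\mu(\eta)\,d\eta$. On $L^2((-s,s),\mu)$ this operator is unitarily equivalent to $K_s$. Its kernel is real and symmetric, and extends to an entire function of both variables.

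\begin{prop}\label{prop:pos}
For every $s>0$ we have $\det(I-K_s)>0$. The resolvent kernel $R(\cdot,\eta)=(I-\kk)^{-1}k(\cdot,\eta)$ satisfies $R(\xi,\eta)\ge0$ for all $\xi,\eta\in[-s,s]$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:rate}, $K_s$ is a norm limit of compressions of orthogonal projections, so $\|K_s\|\le1$ for all $s$. Suppose that $f=\kk f$ on $(-s,s)$, and use this equation to extend $f$ to an entire function. The bound $\|K_{2s}\|\le1$ gives $\int_{-2s}^{2s}|f|^2\mu\le\int_{-s}^s|f|^2\mu$. So $f$ vanishes on $(s,2s)$, and hence everywhere. The determinant is therefore nonzero. It is real and continuous in $s$ and tends to $1$ as $s\to0$, so it is positive.

Let $R_n$ be the resolvent kernel of $k_n$ on $L^2((-s,s),\mu_n)$. By Lemma \ref{lem:rate} the operators converge in norm on $C[-s,s]$, so $R_n\to R$, and it suffices to prove $R_n>0$. Fix $\eta\in[-s,s]$. The real function
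\[
f(\xi)=R_n(\xi,\eta)=k_n(\xi,\eta)+\int_{-s}^sk_n(\xi,\eta')f(\eta')\mu_n(\eta')\,d\eta'
\]
belongs to $\mathcal T_n$. Integrating this identity against $g\in\mathcal T_n$ over $(-\pi n/2,\pi n/2)$ gives
\begin{equation}\label{reproduce}
\int_{s<|\xi|<\pi n/2}g f\mu_n\,d\xi=g(\eta).
\end{equation}
In particular $f\not\equiv0$, and the choice $g=f$ shows that $f(\eta)>0$. If $f$ had a zero $\xi_0\in[-s,s]$, then
\[
g(\xi)=f(\xi)\,\frac{\sin((\xi-\eta)/n)}{\sin((\xi-\xi_0)/n)}
\]
would belong to $\mathcal T_n$ and vanish at $\eta$. But the quotient of sines is positive for $s<|\xi|<\pi n/2$, which contradicts \eqref{reproduce}.
\end{proof}

\section{The resolvent and the coupled Painlev\'e V system}\label{sec:system}

\subsection{A real Hamiltonian system}

Let $Q=(I-\kk)^{-1}E$. The equation $Q=E+\kk Q$ extends $Q(\xi)=Q(\xi;s)$ to all $\xi$. Rescaling the interval to $(-1,1)$ shows that $Q$ is smooth in $(\xi,s)$ for $s>0$. We need the standard identities \cite{IIKS,TW}
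\begin{gather}
R(\xi,\eta)=\frac{2\Im\big(Q(\xi)\bar Q(\eta)\big)}{\xi-\eta},\qquad
\partial_sQ(\xi)=\sum_\pm R(\xi,\pm s)Q(\pm s)\mu(\pm s),\label{RQ}\\
\sigma(s):=-s\frac d{ds}\ln\det(I-K_s)=s\sum_\pm R(\pm s,\pm s)\mu(\pm s).\label{sigma}
\end{gather}
The first is the commutator formula $[\xi,(I-\kk)^{-1}]=(I-\kk)^{-1}[\xi,\kk](I-\kk)^{-1}$. The other two come from differentiating with respect to the endpoints.

\begin{lem}\label{lem:scale}
Let $\mathcal D=\xi\partial_\xi+\eta\partial_\eta+s\partial_s$. There is a continuous function $m=m(s)$ such that
\begin{equation}\label{DQ}
\mathcal DQ(\xi)=(i\xi-\bar a)Q(\xi)+m\bar Q(\xi),\qquad
(\mathcal D+1+2\alpha)R(\xi,\eta)=2\Re\big(Q(\xi)\bar Q(\eta)\big).
\end{equation}
\end{lem}

\begin{proof}
The first identity implies the second. Indeed, it gives
\[
\mathcal D\big(Q(\xi)\bar Q(\eta)\big)=\big(i(\xi-\eta)-2\alpha\big)Q(\xi)\bar Q(\eta)+2\Re\big(\bar mQ(\xi)Q(\eta)\big),
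\]
and we take imaginary parts and use $\mathcal D(\xi-\eta)^{-1}=-(\xi-\eta)^{-1}$.

By Kummer's transformation, $\bar E(\xi)=e^{-i\xi}{}_1F_1(a;1+2\alpha;2i\xi)$. From the series, $\xi\bar E'=-i\xi\bar E+a(E-\bar E)$, that is, $\mathcal DE=(i\xi-\bar a)E+\bar a\bar E$. The preceding computation then applies to $E$, and gives $(\mathcal D+1+2\alpha)k=2\Re(E(\xi)\bar E(\eta))$.

Write $\langle f\rangle=\int_{-s}^sf\mu$. We apply $\mathcal D$ to $Q=E+\kk Q$, using that $\mu$ is homogeneous of degree $2\alpha$. We also multiply the same equation by $i\xi$. The results are
\begin{align*}
(I-\kk)\mathcal DQ&=\mathcal DE+\langle\bar EQ\rangle E+\langle EQ\rangle\bar E,\\
(I-\kk)(i\xi Q)&=i\xi E+\langle\bar EQ\rangle E-\langle EQ\rangle\bar E.
\end{align*}
Subtracting and inverting $I-\kk$ gives the first identity, with $m=\bar a+2\langle EQ\rangle$.
\end{proof}

As $s\to0$, the Neumann series gives, uniformly for $|\xi|\le s$,
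\begin{equation}\label{Neumann}
Q(\xi)=1+k(0,0)\int_{-s}^s\mu+O(s+s^{4\alpha+2}),\qquad \partial_\xi Q(\xi)=O(1).
\end{equation}
By \eqref{DQ}, $Q(0)$ solves a homogeneous real-linear differential equation in $s$, so it never vanishes. Write $Q(0)=|Q(0)|e^{i\vartheta}$ and define $z_j=x_j+iy_j$ by
\begin{equation}\label{z}
z_1=\sqrt{\mu(s)}\,e^{-i\vartheta}Q(s),\qquad \bar z_2=\sqrt{\mu(-s)}\,e^{-i\vartheta}Q(-s).
\end{equation}
From \eqref{Neumann} we read off
\begin{equation}\label{z-small}
z_{1,2}=\sqrt{\mu(\pm s)}\,\big(1+O(s+s^{2\alpha+1})\big),\qquad y_j=O(s^{\alpha+1}),\qquad s\to0.
\end{equation}
From now on a prime denotes $d/ds$, and we abbreviate
\begin{equation}\label{pq}
p=\frac{\alpha+2x_1y_1+2x_2y_2}s,\qquad q=\frac{b-2y_1^2+2y_2^2}s .
\end{equation}

\begin{prop}\label{prop:system}
For all $s>0$,
\begin{equation}\label{system}
\begin{aligned}
x_1'&=px_1-(1+2q)y_1,&\qquad y_1'&=x_1-py_1,\\
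x_2'&=px_2-(1-2q)y_2,&\qquad y_2'&=x_2-py_2,
\end{aligned}
\end{equation}
and
\begin{equation}\label{signs}
y_1>0,\qquad y_2>0,\qquad x_1y_2+x_2y_1\ge0 .
\end{equation}
Moreover $\sigma'=2(|z_1|^2+|z_2|^2)$, and $\sigma$ coincides with
\begin{equation}\label{h}
h=2s\big(|z_1|^2+|z_2|^2\big)-(sp)^2-(sq)^2+\alpha^2+b^2 .
\end{equation}
\end{prop}

\begin{proof}
At $\xi=0$, the identities \eqref{RQ} give $s\,\partial_sQ(0)/Q(0)=2y_1z_1+2y_2\bar z_2$. By \eqref{DQ} the same quantity is $-\bar a+me^{-2i\vartheta}$. Therefore
\[
me^{-2i\vartheta}=s(p-iq),\qquad s\vartheta'=b-sq .
\]
Since $s\frac d{ds}Q(\pm s;s)=(\mathcal DQ)(\pm s)$, differentiating \eqref{z} now yields
\[
z_1'=i(1+q)z_1+(p-iq)\bar z_1,\qquad z_2'=i(1-q)z_2+(p+iq)\bar z_2,
\]
which is \eqref{system}.

By \eqref{RQ}, the three quantities in \eqref{signs} are positive multiples of $R(s,0)$, $R(-s,0)$ and $R(s,-s)$. They are nonnegative by Proposition \ref{prop:pos}. At a zero of $y_j$ we would thus have $x_j=y_j'=0$. As $(x_j,y_j)$ solves a homogeneous linear system, it would vanish identically, contrary to \eqref{z-small}.

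The formula for $\sigma'$ follows from \eqref{sigma} and the second identity in \eqref{DQ}. If $h$ is regarded as a polynomial in $x_j$, $y_j$ and $s$, then \eqref{system} reads
\begin{equation}\label{real-ham}
4s\,y_j'=\partial h/\partial x_j,\qquad 4s\,x_j'=-\partial h/\partial y_j .
\end{equation}
Hence $h'=\partial h/\partial s=\sigma'$. Both $h$ and $\sigma$ tend to $0$ as $s\to0$, by \eqref{z-small} and \eqref{sigma}, so they are equal.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}}

The solution in Theorem \ref{thm:asy} is
\begin{equation}\label{uv}
\tau=-4is,\qquad u_1=i\bar z_1^{\,2},\quad v_1=z_1/\bar z_1,\qquad u_2=-iz_2^2,\quad v_2=\bar z_2/z_2 .
\end{equation}
To check this, regroup \eqref{H} as
\[
\tau H=-\frac\tau2(u_1v_1-u_2v_2)+\Big(a-\sum_ju_j(v_j-1)\Big)\Big(\bar a-\sum_ju_jv_j(v_j-1)\Big)-a\bar a .
\]
Under \eqref{uv} the first term becomes $-2s(|z_1|^2+|z_2|^2)$, and the two large brackets become $s(p+iq)$ and $s(p-iq)$. Thus $\tau H=-h$. Also $du_j\wedge dv_j=d(-4x_j)\wedge dy_j$, so the change of variables $(-4x_j,y_j)\mapsto(u_j,v_j)$ is canonical. Since $s\,d/ds=\tau\,d/d\tau$, it carries \eqref{real-ham} into \eqref{cpv}. The $z_j$ are finite and nonzero for all $s>0$, so $u_j$, $v_j$ and $H$ have no poles on $-i(0,+\infty)$. By Proposition \ref{prop:system},
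\begin{equation}\label{Hsigma}
\tau H(\tau)=-\sigma(s)=s\frac d{ds}\ln\det(I-K_s).
\end{equation}
Integration gives \eqref{fredholm}. By Proposition \ref{prop:pos}, the determinant is bounded away from $0$ for bounded $s$. Hence \eqref{toeplitz} follows from \eqref{rate} with $s=nt/2$. \qed

\subsection{Proof of Theorem \ref{thm:asy}: the limit $i\tau\to0^+$}\label{sec:small}

Note that $2s=|\tau|/2$. The formulas for $u_j$ and $v_j$ are immediate from \eqref{z-small} and \eqref{uv}. Further,
\[
\sigma'=2\sum_\pm\mu(\pm s)|Q(\pm s)|^2=4\gamma\cos(\pi\beta)(2s)^{2\alpha}\big(1+O(s+s^{2\alpha+1})\big).
\]
Integrating and using \eqref{Hsigma}, we obtain the formula for $H$ in \eqref{small-H}. \qed

\medskip
If $\alpha<0$, the second term of \eqref{Neumann} dominates the remainder, and $k(0,0)=2/(1+2\alpha)$ is not zero. The relative error above is then of exact order $s^{2\alpha+1}$, as claimed in Remark \ref{rem:compare}.

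\subsection{A special function solution}

The following formula appears in \cite{XZ}. We derive it from \eqref{system}.

\begin{prop}\label{prop:special}
We have $\det(I-K_s^{(1/2,0)})=e^{-s^2/2}I_0(s)$, where $I_0$ is the modified Bessel function.
\end{prop}

\begin{proof}
For $\beta=0$ the weight $\mu$ is even and $E(-\xi)=\bar E(\xi)$, so $Q(-\xi)=\bar Q(\xi)$. Hence $z_1=z_2=:x+iy$ and $q=0$. For $\alpha=1/2$, \eqref{system} gives $(4x^2-s)'=2p\,(4x^2-s)$. Since $2p=1/s+O(s)$ at the origin, every nonzero solution of this linear equation is asymptotic there to a nonzero multiple of $s$. But $x^2\sim\mu(s)=s/4$, so $4x^2=s$ identically.

Put $r=y/x$. Then $sp=\frac12+sr$, and \eqref{system} and \eqref{h} become
\[
r'=1-r^2-r/s,\qquad \sigma=s^2-sr .
\]
The function $\tilde r=I_0'/I_0$ solves the same Riccati equation, and both $r$ and $\tilde r$ tend to $0$ at the origin. So $f=s(r-\tilde r)$ satisfies $f'=-(r+\tilde r)f$ and $f(0)=0$, whence $r=\tilde r$. It remains to integrate $-\sigma/s$.
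\end{proof}

\section{Asymptotics of the solution as $i\tau\to+\infty$}\label{sec:large}

\subsection{A change of variables}

Let $\kappa=\alpha+\frac12>0$. Thanks to \eqref{signs}, we can define $M$, $N>0$, $\psi\in(-\frac\pi2,\frac\pi2)$, $\omega\ge0$ and $\delta$ by
\[
sN=s-M=2(y_1^2+y_2^2),\qquad \sin\psi=\frac{y_1^2-y_2^2}{y_1^2+y_2^2},\qquad
\frac{x_1}{y_1}=\omega+\delta,\qquad\frac{x_2}{y_2}=\omega-\delta .
\]
Then
\begin{equation}\label{pq2}
4y_1y_2=sN\cos\psi,\qquad p=\frac\alpha s+N(\omega+\delta\sin\psi),\qquad q=\frac bs-N\sin\psi .
\end{equation}
From \eqref{system} we obtain
\begin{equation}\label{eqs}
M'=2\kappa-2pM,\qquad \omega'=2p\omega-1-\omega^2-\delta^2,\qquad (y_1y_2)'=2(\omega-p)y_1y_2 ,
\end{equation}
as well as $\psi'=2\delta\cos\psi$ and $(x_1y_2-x_2y_1)'=-4qy_1y_2$. Since $sN\psi'=4(x_1y_2-x_2y_1)$, the last relation says that
\begin{equation}\label{psi}
(sN\psi')'=4N\cos\psi\,(sN\sin\psi-b).
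\end{equation}
By \eqref{z-small}, $M\sim s$ at the origin. At a zero of $M$ we would have $M'=2\kappa>0$, so there is no first zero. Hence $M>0$ and $0<N<1$ for all $s>0$.

\subsection{A priori bounds}

\begin{lem}\label{lem:apriori}
For large $s$ we have $\omega>2/3$, the function $M$ is bounded, and $\cos\psi$ is bounded away from $0$.
\end{lem}

\begin{proof}
By \eqref{pq2}, \eqref{eqs} and $0<N<1$,
\[
\omega'=-1+\frac{2\alpha\omega}s+(2N-1)\omega^2+\big(2N\omega\delta\sin\psi-\delta^2\big)\le-1+\frac{2\alpha\omega}s+2\omega^2 .
\]
Choose $s_0\ge6\kappa$ so that the right side is at most $-1/10$ whenever $s\ge s_0$ and $0\le\omega\le2/3$. If $\omega\le2/3$ at some $s\ge s_0$, then $\omega$ later becomes negative, which is impossible. So $\omega>2/3$ on $[s_0,\infty)$.

Next let $J=M/(4y_1y_2)>0$. Since $s/(4y_1y_2)=J+1/\cos\psi$, the equations \eqref{eqs} give
\[
J'=\frac{2\kappa}{4y_1y_2}-2\omega J=\frac{2\kappa}{s\cos\psi}-2\Big(\omega-\frac\kappa s\Big)J\le\frac{2\kappa}{s\cos\psi}-J,\qquad s\ge s_0 .
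\]
Put $\rho(s)=\min_{[s_0,s]}\cos\psi$. Integrating the inequality, we get $J\le C/(s\rho)$ with a constant $C$, and so
\begin{equation}\label{Mbound}
M(s)\le C\,\frac{\cos\psi(s)}{\rho(s)},\qquad s\ge s_0 .
\end{equation}

It remains to show that $\rho$ does not tend to $0$. Call $s>s_0$ a record point if $|\psi(s)|=\max_{[s_0,s]}|\psi|$. At such a point $M\le C$, by \eqref{Mbound}. If $\rho\to0$, there is a record point $s_1>C+2|b|$ with $|\psi(s_1)|\ge\pi/6$. Say $\psi(s_1)>0$; the other case is symmetric. Then $\psi'(s_1)\ge0$. At every record point $s\ge s_1$ with $\psi(s)>0$ we have
\[
sN\sin\psi\ge(s-C)/2>|b|,
\]
and hence $(sN\psi')'>0$ by \eqref{psi}. In particular $\psi'>0$ just to the right of $s_1$. As long as $\psi'$ stays positive, all points are record points, so $sN\psi'$ keeps increasing. Therefore $sN\psi'$ is positive and increasing on all of $(s_1,\infty)$. As $N<1$, we get $\psi'\ge c/s$ for some $c>0$ and all large $s$. This contradicts $\psi<\pi/2$.
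\end{proof}

\subsection{Proof of Theorem \ref{thm:asy}: the limit $i\tau\to+\infty$}

The expansions follow by repeated use of one observation.

\begin{lem}\label{lem:scalar}
Let $f$ be real, with $f'=gf+O(|f|/s+s^{-l})$ as $s\to\infty$, and let $c>0$. If $g\le-c$ for large $s$, then $f=O(s^{-l})$. If $g\ge c$ for large $s$, then either $f=O(s^{-l})$ or $|f|\to\infty$.
\end{lem}

\begin{proof}
Put $\varphi=s^l|f|$. Wherever $s$ and $\varphi$ both exceed a suitable constant, we have $\varphi'\le-c\varphi/2$ in the first case and $\varphi'\ge c\varphi/2$ in the second. So $\varphi$ is bounded in the first case, and is bounded or grows exponentially in the second.
\end{proof}

We start with $\psi$. By Lemma \ref{lem:apriori}, $N=1+O(1/s)$. Let $Y=\sin\psi-b/s$ and $Z=N\psi'/2$. Then $q=-NY+O(s^{-2})$, and by \eqref{psi}
\[
Y'=\frac{2\cos\psi}N\,Z+\frac b{s^2},\qquad Z'=-2Nq\cos\psi-\frac Zs .
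\]
Consequently
\[
(Z\pm Y)'=\pm2\cos\psi\,(Z\pm Y)+O\Big(\frac{|Y|+|Z|}s+\frac1{s^2}\Big).
\]
Since $Y$ is bounded, $|Y|+|Z|\le|Z\pm Y|+O(1)$. Also $|Z+Y|\to\infty$ is impossible, because $\psi$ is bounded. Lemma \ref{lem:scalar} with $l=1$ gives $Y,Z=O(1/s)$. We may then apply it with $l=2$, and get $Y,Z=O(s^{-2})$. Thus
\begin{equation}\label{psi-asy}
\sin\psi=O(s^{-1}),\qquad \delta=O(s^{-2}),\qquad q=O(s^{-2}).
\end{equation}

Now $p=\alpha/s+N\omega+O(s^{-3})$, and the first two equations in \eqref{eqs} become
\begin{align}
\omega'&=\omega^2-1+\frac{2\omega(\alpha-M\omega)}s+O\Big(\frac\omega{s^3}\Big),\label{omega}\\
(M-\kappa)'&=-2p\,(M-\kappa)+2\kappa(1-p).\label{M}
\end{align}
If $\omega\ge2$ at some large $s$, then $\omega'\ge\omega^2/2$ from there on, and $\omega$ blows up at a finite point. Hence $\omega$ is bounded. Lemma \ref{lem:scalar}, applied to $\omega-1$ with $g=\omega+1$, gives $\omega=1+O(1/s)$. So $p=1+O(1/s)$, and \eqref{M} gives $M=\kappa+O(1/s)$. Returning to \eqref{omega}, we see that $f=\omega-1-\frac1{2s}$ satisfies $f'=2f+O(s^{-2})$, so $f=O(s^{-2})$. Then $p=1+O(s^{-2})$, and we use \eqref{M} once more. The outcome is
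\begin{equation}\label{omega-asy}
\omega=1+\frac1{2s}+O(s^{-2}),\qquad M=\kappa+O(s^{-2}).
\end{equation}

Since $y_{1,2}^2=sN(1\pm\sin\psi)/4$ and $z_{1,2}=y_{1,2}(\omega\pm\delta+i)$, we have
\[
z_j=\frac{1+i}2\sqrt s\,\big(1+O(1/s)\big),\qquad j=1,2.
\]
By \eqref{uv}, this is \eqref{large-u}. Finally, $2(|z_1|^2+|z_2|^2)=sN(1+\omega^2+\delta^2+2\omega\delta\sin\psi)$. Inserting \eqref{psi-asy} and then \eqref{omega-asy} into \eqref{h}, we find
\begin{align*}
\sigma&=s^2N(1+\omega^2)-(\alpha+sN\omega)^2+\alpha^2+b^2+O(1/s)\\
&=(s-M)(s+M\omega^2-2\alpha\omega)+b^2+O(1/s)\\
&=s^2-2\alpha s+\alpha^2+b^2+\tfrac14+O(1/s).
\end{align*}
By \eqref{Hsigma}, this is \eqref{large-H}. The proof of Theorem \ref{thm:asy} is complete. \qed

\section{Proof of Theorem \ref{thm:total}}\label{sec:constant}

We shall compute the derivatives of $\ln D_n(2s/n)$ with respect to $\alpha$ and $b$. In this section $s$ is large and $n\ge s^3$. The error terms for the finite ensemble are uniform in $n$, and in $(\alpha,b)$ on compact sets.

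\subsection{An ensemble on an interval}

Put $\varepsilon=\tan(s/n)$ and $\nu=n+\alpha$. The substitution $\lambda=\varepsilon\cot(\theta/2)$ maps the arc $2s/n\le\theta\le2\pi-2s/n$ onto $[-1,1]$, and
\[
|e^{i\theta}-1|^2=\frac{4\varepsilon^2}{\lambda^2+\varepsilon^2},\qquad \pi-\theta=2\arctan\frac\lambda\varepsilon .
\]
After normalization, the integrand of \eqref{Dn} becomes the probability density on $[-1,1]^n$ proportional to
\begin{equation}\label{line}
\prod_{j<l}(\lambda_j-\lambda_l)^2\prod_j\varpi(\lambda_j),\qquad \varpi(\lambda)=(\lambda^2+\varepsilon^2)^{-\nu}e^{2b\arctan(\lambda/\varepsilon)} .
\end{equation}
Let $\EE$ be the corresponding expectation, and let $L=\EE\sum_j\ln(\varepsilon+i\lambda_j)$. Differentiating \eqref{Dn} gives
\begin{equation}\label{derivs}
\partial_\alpha\ln D_n(2s/n)=2n\ln(2\varepsilon)-2\Re L,\qquad \partial_b\ln D_n(2s/n)=2\Im L .
\end{equation}
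For $\zeta\notin[-1,1]$ set
\[
X(\zeta)=\sum_j\frac1{\zeta-\lambda_j},\qquad W=\EE X,\qquad V=\EE X^2-W^2 .
\]

\begin{lem}\label{lem:var}
We have $|V(\zeta)|\le\operatorname{dist}(\zeta,[-1,1])^{-2}$ and $|\EE\sum_j\lambda_j|\le\pi|b|$.
\end{lem}

\begin{proof}
Let $\Pi$ be the orthogonal projection in $L^2([-1,1],\varpi)$ onto the polynomials of degree less than $n$. The ensemble \eqref{line} is determinantal with kernel $\Pi$. So the bilinear covariance of $\sum f_1(\lambda_j)$ and $\sum f_2(\lambda_j)$ equals $\tr\big(\Pi f_1(I-\Pi)f_2\Pi\big)$. If $f_2(\lambda)$ is $\lambda$ or $1/(\zeta-\lambda)$, then $(I-\Pi)f_2\Pi$ has rank one, and the covariance is at most $\|f_1\|_\infty\|f_2\|_\infty$ in modulus. This bounds $V$. The mean of $\sum\lambda_j$ vanishes for $b=0$, by symmetry. Its derivative in $b$ is the covariance of $\sum2\arctan(\lambda_j/\varepsilon)$ and $\sum\lambda_j$, which is at most $\pi$ in modulus.
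\end{proof}

\subsection{The loop equation}

Take the branch $\sqrt{\zeta^2-1}\sim\zeta$ with cut $[-1,1]$, and define
\begin{gather*}
g(\zeta)=\frac{b\varepsilon-\nu\zeta}{\zeta^2+\varepsilon^2},\qquad
F_0(\zeta)=\sqrt{1+\varepsilon^2}\,(\nu\varepsilon+b\zeta)-\alpha(\zeta^2+\varepsilon^2),\\
W_0(\zeta)=\frac{F_0(\zeta)}{(\zeta^2+\varepsilon^2)\sqrt{\zeta^2-1}}-g(\zeta).
\end{gather*}
Note that $2g$ is the logarithmic derivative of $\varpi$.

\begin{lem}\label{lem:W}
Uniformly for $y>\varepsilon$, we have $W(iy)=W_0(iy)+O\big(s^{-1}(1+y)^{-2}\big)$.
\end{lem}

\begin{proof}
Multiply the density \eqref{line} by $1/(\zeta-\lambda_j)$, differentiate in $\lambda_j$, integrate, and sum over $j$. This shows that
\[
\EE\Big(X(\zeta)^2+2\sum_j\frac{g(\lambda_j)}{\zeta-\lambda_j}\Big)
\]
equals a sum of boundary terms, which are multiples of $1/(\zeta\pm1)$. As a function of $\zeta$, the quotient $(g(\zeta)-g(\lambda))/(\zeta-\lambda)$ is a combination of $1/(\zeta\pm i\varepsilon)$. Hence $W^2+V+2gW$ is rational, with at most simple poles at $\pm1$ and $\pm i\varepsilon$. In terms of
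\[
F=(\zeta^2+\varepsilon^2)\sqrt{\zeta^2-1}\,(W+g),\qquad U=(\zeta^2-1)(\zeta^2+\varepsilon^2)V,
\]
it follows that $F^2+(\zeta^2+\varepsilon^2)U$ is a polynomial.

Let $\Sigma$ be the union of the circle $|\zeta|=2$ and the segment $[i\varepsilon,2i]$. On $\Sigma$ we have $F_0=s+O(1)$, and $U=O(1)$ by Lemma \ref{lem:var}. Since $X-n/\zeta$ is of order $\zeta^{-2}$ at infinity, $V$ is of order $\zeta^{-4}$. Thus $U$ is analytic at infinity, and $U(\infty)=O(1)$ by the maximum principle.

The function $F$ is analytic off $[-1,1]$, and $F(\pm i\varepsilon)=\varepsilon\sqrt{1+\varepsilon^2}\,(\nu\pm ib)=F_0(\pm i\varepsilon)$. At infinity
\[
F-F_0=d_1\zeta+d_0+d_{-1}\zeta^{-1}+\cdots,\qquad d_1=\EE\sum_j\lambda_j+b\varepsilon-b\sqrt{1+\varepsilon^2},
\]
and $d_1=O(1)$ by Lemma \ref{lem:var}. So the polynomial $F^2-F_0^2+(\zeta^2+\varepsilon^2)U$ has degree at most three and vanishes at $\pm i\varepsilon$. That is,
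\begin{equation}\label{loop}
F^2-F_0^2=(\zeta^2+\varepsilon^2)(c_1\zeta+c_0-U)
\end{equation}
for some constants $c_0$, $c_1$. Comparing the coefficients of $\zeta^3$ and $\zeta^2$ gives
\[
c_1=-2\alpha d_1=O(1),\qquad c_0=-2\alpha d_0+d_1\big(d_1+2b\sqrt{1+\varepsilon^2}\big)+U(\infty)=O(1+|d_0|).
\]

Now $|d_0|\le\max_{|\zeta|=2}|F-F_0|$, and by \eqref{loop} this maximum is $O(s+|d_0|^{1/2})$. Hence $d_0=O(s)$, and $F^2=s^2+O(s)$ on $\Sigma$. As $\Sigma$ is connected and $F(i\varepsilon)=s+O(1)$, we get $F=s+O(1)$ on all of $\Sigma$. This improves the bound on $d_0$, and so on $c_0$, to $O(1)$. Therefore
\[
W-W_0=\frac{c_1\zeta+c_0-U}{(F+F_0)\sqrt{\zeta^2-1}}=O\Big(\frac1s\Big)\qquad\text{on }\Sigma .
\]
Finally, $\zeta^2(W-W_0)$ is analytic for $|\zeta|\ge2$, including at infinity. The maximum principle gives the bound for $y\ge2$.
\end{proof}

\subsection{Evaluation of the constant}

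The $y$-derivative of $\EE\sum_j\ln(y+i\lambda_j)$ is $iW(iy)$. By Lemma \ref{lem:W},
\[
L=\lim_{T\to\infty}\Big(n\ln T-\int_\varepsilon^TiW_0(iy)\,dy\Big)+O(1/s).
\]
With $y=\sinh r$ and $\varepsilon=\sinh r_0$, the integrand simplifies to
\[
iW_0(iy)\,dy=\Big(-\alpha+\nu\coth(r+r_0)-\frac{ib}{\sinh(r+r_0)}\Big)dr .
\]
Hence
\[
L=-n\ln2-(n+2\alpha)r_0+\nu\ln\big(4\varepsilon\sqrt{1+\varepsilon^2}\big)-ib\ln\tanh r_0+O(1/s).
\]
Each of $\varepsilon$, $r_0$ and $\tanh r_0$ equals $(s/n)(1+O(s^2/n^2))$. Since $n\ge s^3$, \eqref{derivs} becomes
\[
\partial_\alpha\ln D_n(2s/n)=2s-2\alpha\ln\frac{4s}n+O\Big(\frac1s\Big),\qquad
\partial_b\ln D_n(2s/n)=-2b\ln\frac sn+O\Big(\frac1s\Big).
\]
We integrate along the segment from $(1/2,0)$ to $(\alpha,b)$. Displaying the parameters, we obtain
\[
\ln\frac{D_n(2s/n;\alpha,\beta)}{D_n(2s/n;\frac12,0)}=(2\alpha-1)s-\Big(\alpha^2+b^2-\frac14\Big)\ln\frac sn-\Big(2\alpha^2-\frac12\Big)\ln2+O\Big(\frac1s\Big).
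\]
Now fix $s$ and let $n\to\infty$. By \eqref{rate}, \eqref{Dn0} and $G(3/2)^2=\pi G(1/2)^2$,
\[
\ln\frac{\det(I-K_s^{(\alpha,\beta)})}{\det(I-K_s^{(1/2,0)})}=(2\alpha-1)s-\Big(\alpha^2+b^2-\frac14\Big)\ln s+C_{\alpha,\beta}+\frac12\ln(2\pi)+O\Big(\frac1s\Big).
\]
Proposition \ref{prop:special} and $I_0(s)=e^s(2\pi s)^{-1/2}(1+O(1/s))$ turn this into \eqref{largegap}.

By \eqref{large-H}, the second integral in \eqref{total} converges and tends to $0$ as $ic\to+\infty$. The two sides of \eqref{total} have the same derivative in $c$. By \eqref{fredholm} and \eqref{largegap} with $c=-4is$, their difference tends to $0$ as $s\to+\infty$. They are therefore equal, and Theorem \ref{thm:total} is proved. \qed

\end{document}
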